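\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs,times,fullpage}
\def\dd#1{{\,\rm d}#1}
\def\ve{\varepsilon}
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\def\pf{\noindent{\em Proof.}\ }
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\title{\bf Undecidable asymptotics in random trees and quadratic convolution recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A law of the form
\[
   q_n\sim C\,n^{d-1}\rho^{-n}
\]
is what the psi-series method predicts for the probability $q_n$ that $d$ independent random search trees are identical. We prove that no algorithm can tell when this law is true. For every $d\ge2$ there is a fixed sampling rule for which the question is undecidable, the input being the distribution of the small subtrees. The same holds for one fixed quadratic recurrence with positive rational coefficients, or equivalently for one fixed differential equation, the input being its initial values. Both results come from a realization theorem: the oscillations in $\log n$ of such recurrences can be made to follow any prescribed polynomial amplitude equation, to any prescribed order.
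\end{abstract}

\section{Introduction}

\paragraph{The motivating problem.} Is there a general method for finding the asymptotics of a quadratic convolution recurrence with positive coefficients? The model case is the probability that two random binary search trees (BSTs) of size $n$ coincide,
\[
   q_n=n^{-2}\sum_{0\le j<n}q_jq_{n-1-j},\qquad q_0=1 .
\]
Chern, Hwang and Mart\'\i nez \cite{CHM} obtained $q_n=\rho^{-n-1}(6n+\frac{18}5+O(n^{-5}))$ by expanding the solution of a nonlinear differential equation (DE) in a psi-series at its movable singularity. They treated several other trees and moment sequences in the same way, and proposed the approach as a general one.

For combinatorial equations without derivatives, a general method does exist. Pivoteau and Salvy \cite{PS} give algorithms that lead from a specification to an asymptotic expansion whenever the singularities are algebraic-logarithmic, with Schanuel's conjecture needed only for sets and cycles. We show that there is no such method for nonlinear DEs, even for the equality of two random search trees.

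\paragraph{Random search trees.} A \emph{rule} of order $S$ is a probability vector $\sigma=(\sigma_0,\dots,\sigma_S)$ with $\sigma_a=\sigma_{S-a}$. As in generalized quicksort \cite{CHT}, we draw a sample of $S+1$ keys and, with probability $\sigma_a$, put its $(a+1)$-st smallest key at the root. When there are $n>S$ keys, the left subtree has size $j$ with probability
\begin{align}\label{split}
   \sigma_{n,j}:=\sum_{0\le a\le S}\sigma_a
   \frac{\binom ja\binom{n-1-j}{S-a}}{\binom n{S+1}}
   =\frac1n\,w_\sigma\Bigl(\frac jn\Bigr)+O(n^{-2}),
\end{align}
uniformly in $j$. Here
\[
   w_\sigma(x):=(S+1)\sum_a\sigma_a\binom Sa x^a(1-x)^{S-a}
\]
is the \emph{density} of the rule. Ordinary BSTs have $S=0$, and median-of-$(2t+1)$ BSTs have $S=2t$ and $\sigma_t=1$.

Small subtrees are built separately. A \emph{table} consists of a cutoff $n_0>S$ and, for each $n<n_0$, a probability distribution with rational masses on the binary trees with $n$ nodes. A rule and a table define a random search tree of every size, the two subtrees of the root being independent given their sizes. The probability that $d$ independent such trees are identical satisfies
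\begin{align}\label{qn}
   q_n=\sum_{0\le j<n}\sigma_{n,j}^d\,q_jq_{n-1-j}\qquad(n\ge n_0).
\end{align}

\paragraph{The nonlinear differential equation.} We study (\ref{qn}) through the simpler recurrence
\begin{align}\label{pn}
   p_n=\sum_{0\le j<n}\mu_{n,j}\,p_jp_{n-1-j}\qquad(n>N),
\end{align}
where $\mu$ is a rule of order $N$ and $p_0,\dots,p_N>0$. The generating function $P(z):=\sum_n p_nz^n$ satisfies
\begin{align}\label{de}
   \frac{P^{(N+1)}}{(N+1)!}=\sum_{0\le a\le N}\mu_a\,
   \frac{P^{(a)}}{a!}\,\frac{P^{(N-a)}}{(N-a)!}.
\end{align}

\paragraph{Psi-series method.} Leading order analysis of (\ref{de}) suggests that $P(z)\sim1/(\rho-z)$, and hence that $p_n\sim\rho^{-n-1}$. The resonances are the numbers $-s$ with $\int_0^1w_\mu(x)x^s\dd x=\frac12$, the integral being continued analytically, and possibly some positive integers.

After division by $\gamma(n+1)^{d-1}$, the recurrence (\ref{qn}) becomes a perturbation of (\ref{pn}) with
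\begin{align}\label{wmu}
   w_\mu(x)=\gamma\,(x(1-x))^{d-1}w_\sigma(x)^d,
\end{align}
where $\gamma$ is the normalizing constant. The predicted law is therefore $q_n\sim\gamma n^{d-1}\rho^{-n-1}$. For two BSTs this gives $\gamma=6$ and the resonances $-1$ and $6$ of \cite{CHM}.

\paragraph{Asymptotics of $q_n$ and $p_n$.} Fix a set $\mathscr S$ of positive integers that is recursively enumerable but not recursive.

\begin{thm}\label{thm-q}
For every $d\ge2$ there are a rule $\sigma$ with positive algebraic entries and a computable sequence of tables, indexed by $\ell\ge1$, with the following property. For the $\ell$-th table there is a $\rho>0$ such that the probability of equality of $d$ random search trees satisfies
\[
   \frac12\le\frac{q_n\rho^{n+1}}{\gamma(n+1)^{d-1}}\le\frac32
\]
for large $n$. This ratio tends to $1$ if $\ell\notin\mathscr S$, and has no limit if $\ell\in\mathscr S$.

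Thus no algorithm decides from the table whether $q_n\sim Cn^\alpha\rho^{-n}$ for some $C,\rho>0$ and some real $\alpha$.
\end{thm}

For (\ref{pn}), even the number of initial values can be kept fixed.

\begin{thm}\label{thm-p}
There are a rule $\mu$ with positive rational entries and a computable sequence of positive rational vectors $(p_0,\dots,p_N)$, indexed by $\ell\ge1$, with the following property. If $\rho$ is the radius of convergence of $P$, then $\frac12\le p_n\rho^{n+1}\le\frac32$ for all $n$. If $\ell\notin\mathscr S$, then
\[
   \lim_{n\to\infty}p_n\rho^{n+1}=\lim_{z\to\rho^-}(\rho-z)P(z)=1 .
\]
If $\ell\in\mathscr S$, then neither limit exists.
\end{thm}

\paragraph{Features.} All the sequences in Theorem~\ref{thm-p} belong to one DE, so they share the same leading balance, resonances and formal local solutions. What is undecidable is whether the actual solution has the leading behavior that a psi-series analysis assumes in its first step. Moreover, the complement of $\mathscr S$ is not recursively enumerable. Hence no sound and effective proof system establishes the predicted law in all the cases where it is true. The possible failures of the law are also very varied: by Theorem~\ref{thm-flow}, the oscillations of $p_n\rho^{n+1}$ can imitate any flow with a trapping region.

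\paragraph{Earlier work.} Sinai and Vinogradov \cite{SV} studied closely related recurrences. They proved convergence under a numerical condition and under the hypothesis that all resonances other than $-1$ have positive real part. The examples of Theorem~\ref{thm-p} lie on the boundary of that hypothesis. Blow-up with a log-periodic factor was found for Emden--Fowler equations of high order by Kozlov \cite{Koz} and Astashova \cite{Ast}.

Undecidability results are known for general algebraic or polynomial differential systems. They concern the radius of convergence \cite{DL}, the boundedness of the interval of existence \cite{GBC} and, recently, stability \cite{Kor,SLL}. There the vector field can be designed freely. Here we have a single equation, a single quadratic form, and no negative coefficient, and the main task is to show that this leaves enough freedom.

We borrow several ideas. Realizing normal forms of multiple Hopf bifurcations in a scalar equation is a theme of the theory of delay equations, where the nonlinearity is unrestricted; see Choi and LeBlanc \cite{CL}. To preserve positivity we perturb around an exactly neutral kernel, suggested by the conformal invariance of the Hardy--Littlewood--Sobolev inequality \cite{Lieb}. The search for integer points along a dense curve is due to Richardson \cite{Ric}. A projective embedding in which the radius records the outcome of a computation also appears in \cite{Kor}.

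\paragraph{Outline of this paper.} Section~\ref{sec:amp} realizes arbitrary amplitude equations in (\ref{pn}) and in its perturbations. Section~\ref{sec:dio} constructs an amplitude equation that searches for solutions of a Diophantine equation and tolerates errors. Section~\ref{sec:rt} derives the theorems. The neutral kernel is constructed in the Appendix.

\paragraph{Notations.} The norm $|\cdot|$ is Euclidean, and $(c)_n:=c(c+1)\cdots(c+n-1)$. We put $E_a(s):=(1+s)_a/a!$ and $\mathbf E(s):=(E_a(s))_{0\le a\le N}$. A function on $[0,1]$ is \emph{symmetric} if it is invariant under $x\mapsto1-x$. The \emph{Bernstein coefficients} of a polynomial of degree at most $S$ are its coordinates in the basis $\binom Sa x^a(1-x)^{S-a}$.

\section{Amplitude equations}\label{sec:amp}

\paragraph{An autonomous system.} For any $\rho>0$, put
\begin{align}\label{ua}
   Z:=\rho-z=\rho e^{-\tau},\qquad
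   u_a(\tau):=Z^{a+1}P^{(a)}(z)/a!,
\end{align}
so that $u_a(0)=\rho^{a+1}p_a$. Then (\ref{de}) becomes the following system for $\mathbf u=(u_0,\dots,u_N)$:
\begin{align}\label{sys}
   u_a'=(a+1)(u_{a+1}-u_a)\quad(0\le a\le N),\qquad
   u_{N+1}=\sum_a\mu_au_au_{N-a}.
\end{align}
It has the equilibrium $\mathbf 1=(1,\dots,1)$. Up to a constant factor, the characteristic polynomial of the linearization $A$ at $\mathbf 1$ is
\[
   \chi(s):=E_{N+1}(s)-2\sum_a\mu_aE_a(s).
\]
By the symmetry of $\mu$ we have $\chi(1)=0$, with eigenvector $\mathbf E(1)=(1,2,\dots,N+1)$.

Write $K:=w_\mu$. For $\Re s,\Re t>-1$, the Beta integral gives
\begin{align}\label{beta}
\begin{split}
   &\Gamma(1+s)\Gamma(1+t)\sum_a\mu_aE_a(s)E_{N-a}(t)\\
   &\qquad=\Gamma(1+s+t)E_{N+1}(s+t)\int_0^1K(x)x^s(1-x)^t\dd x .
\end{split}
\end{align}
In particular $\chi(s)=E_{N+1}(s)(1-2\varphi_K(s))$, where $\varphi_K(s):=\int_0^1K(x)x^s\dd x$.

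\paragraph{A neutral family.} Let $\zeta\in\mathbb C^m$. The \emph{weight} of a monomial $\zeta^\alpha\bar\zeta^\beta$ is $\alpha-\beta\in\mathbb Z^m$. For a formal power series $H$ in $\zeta,\bar\zeta$, let $H_{[k]}$ denote its part of weight $k$. Define
\[
   G:=\prod_{1\le j\le m}\left(\frac{1-|\zeta_j|^2}{|1-\zeta_j|^2}\right)^{1/3},
   \qquad H^*:=G^2,\qquad
   r_k:=\prod_{1\le j\le m}\frac{(1/3)_{|k_j|}}{(2/3)_{|k_j|}} .
\]

\begin{lmm}\label{lmm-euler}
$\displaystyle\sum_{k,l\in\mathbb Z^m}r_kr_l\,H^*_{[k]}H^*_{[l]}=H^*$.
\end{lmm}

\pf It suffices to prove $G_{[k]}=r_kH^*_{[k]}$, and we may take $m=1$ and $k\ge0$. The part of weight $k$ of $|1-\zeta|^{-2c}$ is
\[
   \zeta^k\,\frac{(c)_k}{k!}\,{}_2F_1(c,c+k;k+1;|\zeta|^2).
\]
The claim is therefore Euler's transformation
\[
   {}_2F_1(\tfrac13,\tfrac13+k;k+1;x)
   =(1-x)^{1/3}\,{}_2F_1(\tfrac23,\tfrac23+k;k+1;x).\qed
\]

\paragraph{A neutral kernel.} Fix $d,m\ge1$ and $M\ge2$. For a symmetric function $w$ put $K_w:=(x(1-x))^{d-1}w^d$. Given $\omega\in\mathbb R^m$, put
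\[
   e_{kl}(x):=x^{i\omega\cdot k}(1-x)^{i\omega\cdot l},\qquad
   I(K):=\left(\int_0^1K e_{kl}\dd x\right)_{k,l\in\{-M,\dots,M\}^m}.
\]
If $K$ is real and symmetric, then $I(K)$ lies in the real vector space $\mathscr M$ of arrays with $a_{kl}=a_{lk}=\overline{a_{-k,-l}}$.

\begin{prop}\label{prop-kernel}
There are distinct positive integers $\omega_1,\dots,\omega_m$, an integer $S$, and a symmetric polynomial $w^0$ of degree at most $S$ with positive Bernstein coefficients, such that $K=K_{w^0}$ has the following properties.
\begin{itemize}
\item[(i)] $I(K)=(r_kr_l)_{k,l}$.
\item[(ii)] The zeros of $1-2\varphi_K$ in $\Re s\ge0$ are $1,\pm i\omega_1,\dots,\pm i\omega_m$, and they are simple.
\item[(iii)] The map $w\mapsto I(K_w)$, from symmetric polynomials of degree at most $S$ to $\mathscr M$, has surjective derivative at $w^0$.
\end{itemize}
\end{prop}

The proof is in the Appendix. Put $N:=dS+2d-2$, and define $\mu=\mu(w)\in\mathbb R^{N+1}$ by $w_\mu=K_w$. Its entries are polynomials with rational coefficients in the Bernstein coefficients of $w$. For $w$ near $w^0$ they are symmetric and nonnegative, and they are positive if $d=1$.

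\paragraph{Prescribing the normal form.} Let $\mathscr J$ be the space of real-valued polynomials in $\zeta,\bar\zeta$ of degree at most $M$. We write $\equiv$ for equality up to terms of degree greater than $M$. Let $g=(g_1,\dots,g_m)$ be real polynomials in $m$ variables, of degree at most $M$. Put
\[
   V_j(\zeta):=\zeta_j\bigl(i\omega_j+g_j(|\zeta_1|^2,\dots,|\zeta_m|^2)\bigr),
\]
and let $D$ denote differentiation along the vector field $V$. For $H\in\mathscr J$ put $H_a:=E_a(D)H$ and $\mathbf H:=(H_0,\dots,H_N)$.

We have $DH_a=(a+1)(H_{a+1}-H_a)$. Hence $\mathbf H$ maps solutions of $\zeta'=V(\zeta)$ to solutions of (\ref{sys}), up to an error $O(|\zeta|^{M+1})$ in the last equation, provided that
\begin{align}\label{jet}
   \sum_a\mu_aH_aH_{N-a}\equiv H_{N+1}.
\end{align}
The point is to regard (\ref{jet}) as an equation for the rule, with $H$ and $V$ given.

\begin{lmm}\label{lmm-jet}
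There are a polynomial $H\in\mathscr J$ with coefficients in $\mathbb Q(i)$ and a smooth map $g\mapsto w(g)$, defined for small $g$, such that the following hold.
\begin{itemize}
\item[(i)] $H(0)=1$, and the coefficient of each $\zeta_j$ in $H$ is nonzero.
\item[(ii)] $w(g)$ has positive Bernstein coefficients, and $\mu=\mu(w(g))$ is a rule satisfying (\ref{jet}).
\item[(iii)] The numbers $1$ and $g_j(0)\pm i\omega_j$ are simple eigenvalues of $A$. All other eigenvalues have real part at most $-c$, where $c>0$ is independent of $g$.
\item[(iv)] If $g$ has rational coefficients, then those of $w(g)$ are algebraic, and they are rational when $d=1$.
\end{itemize}
\end{lmm}

\pf Let $H^0\in\mathscr J$ be the truncation of $\sum_k\Gamma(1+i\omega\cdot k)H^*_{[k]}$. When $g=0$, the operator $D$ multiplies the part of weight $k$ by $i\omega\cdot k$. By (\ref{beta}), for $(H,g)=(H^0,0)$ the difference of the two sides of (\ref{jet}) is
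\[
   \mathcal T\Bigl(\sum_{k,l}I_{kl}(K_w)H^*_{[k]}H^*_{[l]}-H^*\Bigr),
\]
up to terms of degree greater than $M$. Here $\mathcal T$ is the invertible operator that multiplies the part of weight $k$ by $\Gamma(1+i\omega\cdot k)E_{N+1}(i\omega\cdot k)$. The difference vanishes at $w=w^0$, by Lemma~\ref{lmm-euler} and Proposition~\ref{prop-kernel}(i).

The linear map $\mathscr M\to\mathscr J$ given by $a\mapsto\sum a_{kl}H^*_{[k]}H^*_{[l]}$ is onto. To see this we complexify, so that all symmetric arrays are allowed. Let $\zeta^\alpha\bar\zeta^\beta$ have degree at most $M$. The lowest terms of $H^*_{[\alpha]}$ and $H^*_{[-\beta]}$ are positive multiples of $\zeta^\alpha$ and $\bar\zeta^\beta$. So the indicator array of $\{(\alpha,-\beta),(-\beta,\alpha)\}$ is mapped to a positive multiple of $\zeta^\alpha\bar\zeta^\beta$ plus terms of higher degree. These images span the whole space.

Together with Proposition~\ref{prop-kernel}(iii), this shows that the derivative of the difference with respect to $w$ is onto $\mathscr J$. Choose $\dim\mathscr J$ independent Bernstein coefficients of $w$ on which it is invertible. The implicit function theorem solves (\ref{jet}) for these coefficients, as smooth functions of the remaining ones, of $H$ and of $g$. Fix the remaining coefficients at rational values near those of $w^0$, and fix $H$ near $H^0$ as in (i), with coefficients in $\mathbb Q(i)$. This defines $w(g)$.

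The constant term of (\ref{jet}) gives $\sum\mu_a=1$, which proves (ii). The linear terms give $\chi(g_j(0)\pm i\omega_j)=0$. Since also $\chi(1)=0$, (iii) follows from Proposition~\ref{prop-kernel}(ii) and the continuity of roots. Finally, a nondegenerate solution of a square polynomial system over $\mathbb Q$ is algebraic, and the system is linear when $d=1$. \qed

\paragraph{Realization of an amplitude equation.} Now let $F:\mathbb R^m\to\mathbb R^m$ be a polynomial map with rational coefficients and of degree at most $D_F$. Let $\nu\ge1$ be an integer and $B>0$.

A \emph{$\delta$-orbit} from $x^0\in(0,\infty)^m$ is a $C^1$ curve $x(t)$ in $[0,\infty)^m$, defined on an interval starting at $0$, such that
\begin{align}\label{orbit}
   |x(0)-x^0|\le\delta|x^0|^\nu,\qquad
   |x_j'-x_jF_j(x)|\le\delta|x|^\nu\quad(1\le j\le m).
\end{align}
We call $x^0$ \emph{confined} if $|x^0|<B$ and all $\delta$-orbits from $x^0$ stay in $|x|<B$.

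Take $M:=2D_F+2\nu+3$. For a small rational $\delta>0$ put
\[
   \ve:=\delta^{2D_F+1},\qquad g(x):=\tfrac12\,\ve F(x/\delta^2).
\]
The coefficients of $g$ are rational and $O(\delta)$, so Lemma~\ref{lmm-jet} supplies $\mu$ and $\mathbf H$. Note that $N$ and $\omega$ do not depend on $\delta$.

For a confined $x^0$ put $\zeta^0_j:=\delta(x_j^0)^{1/2}$ and $\theta:=|\zeta^0|^{M+1}$. A positive sequence $(p_n)$ is \emph{admissible} for $x^0$ if $p_a=H_a(\zeta^0)$ for $a\le N$ and
\begin{align}\label{adm}
   \Bigl|p_n-\sum_{j<n}\mu_{n,j}p_jp_{n-1-j}\Bigr|
   \le\theta n^{-3/2}\sum_{j<n}p_jp_{n-1-j}\qquad(n>N).
\end{align}
The solution of (\ref{pn}) with these initial values is admissible. The tolerance in (\ref{adm}) is needed for (\ref{qn}). In the rest of this section, implied constants are independent of $\delta$, $x^0$ and $(p_n)$.

\begin{prop}\label{prop-real}
Let $\delta$ be small enough, let $x^0$ be confined, and let $(p_n)$ be admissible. Then $P$ has radius of convergence $\rho=1+O(\delta)$. With this $\rho$ in (\ref{ua}), there is a curve $\zeta(\tau)=O(\delta)$ such that, for all $\tau\ge0$,
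\begin{align}\label{track}
   \mathbf u=\mathbf H(\zeta)+O(|\zeta|^M),\qquad
   \zeta'=V(\zeta)+O(|\zeta|^{M+1}).
\end{align}
Moreover, $x_j(t):=|\zeta_j(t/\ve)|^2/\delta^2$ defines a $\delta$-orbit from $x^0$.
\end{prop}

\paragraph{Proof of Proposition~\ref{prop-real}. I. The perturbed system.} For some $C$ we have $np_n\le C\sum_jp_jp_{n-1-j}$ for all $n\ge1$. So every partial sum $\tilde P$ of $P$ satisfies $\tilde P'\le C\tilde P^2$ on $z\ge0$. It follows that, whenever $P(z_0)<\infty$ with $z_0\ge0$, the series converges a little beyond $z_0$. Thus the radius of convergence is positive, and $P$ tends to infinity there if the radius is finite.

For the moment let $\rho$ be any trial value close to $1$. The relations $u_a'=(a+1)(u_{a+1}-u_a)$ hold by definition. With $c_n:=[z^n]P^2$, (\ref{adm}) gives
\[
   \Bigl|u_{N+1}-\sum_a\mu_au_au_{N-a}\Bigr|
   \le\theta Z^{N+2}\sum_{n\ge N}\binom nN\frac{c_nz^{n-N}}{\sqrt{n+1}} .
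\]
While $\mathbf u$ is bounded, we have $(P^2)^{(a)}=O(Z^{-a-2})$ for $a\le N$. For $z\le\rho/2$ the right-hand side is therefore $O(\theta)$. For $z\ge\rho/2$ we use
\[
   \frac1{\sqrt{n+1}}\binom nN
   \le\Bigl(Z^{1/2}+\frac{Z^{-1/2}}{n+1}\Bigr)\binom nN
   \le Z^{1/2}\binom nN+Z^{-1/2}\binom n{N-1}.
\]
In both cases, $\mathbf u$ satisfies (\ref{sys}) with an error $O(\theta e^{-\tau/2})$.

\paragraph{Proof of Proposition~\ref{prop-real}. II. Local coordinates.} Write
\[
   \mathbf u=\mathbf H(\zeta)+\xi\,\mathbf E(1)+\mathbf v,
\]
where $\xi\in\mathbb R$ and $\mathbf v$ lies in the invariant subspace of the ``other'' eigenvalues in Lemma~\ref{lmm-jet}(iii). The image of ${\rm d}\mathbf H(0)$ is the real invariant subspace of the eigenvalues $g_j(0)\pm i\omega_j$. So $(\zeta,\xi,\mathbf v)$ are coordinates in a neighborhood of $\mathbf 1$ whose size is independent of $\delta$. Choose an inner product on the $\mathbf v$-space with $\langle A\mathbf v,\mathbf v\rangle\le-c'\|\mathbf v\|^2$, where $c'>0$. By continuity this can be done uniformly for small $\delta$.

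Let $\mathscr B$ be the region defined by
\[
   0<|x|<2B,\qquad \|\mathbf v\|<|\zeta|^M,\qquad |\xi|<3|\zeta|^M,\qquad
   \theta e^{-\tau/2}<2|\zeta|^{M+1}.
\]
In $\mathscr B$ we have $\zeta=O(\delta)$. Step I and (\ref{jet}) give
\[
   {\rm d}\mathbf H(\zeta)\bigl(\zeta'-V(\zeta)\bigr)+(\xi'-\xi)\mathbf E(1)
   +(\mathbf v'-A\mathbf v)=O(|\zeta|^{M+1}).
\]
Hence each of $\zeta'-V(\zeta)$, $\xi'-\xi$ and $\mathbf v'-A\mathbf v$ is $O(|\zeta|^{M+1})$. For small $\delta$ this has the following consequences in $\mathscr B$.
\begin{itemize}
\item[(a)] $(\log|\zeta|)'=O(\delta)$. So $\zeta$ does not reach $0$, and $e^{-\tau/2}/|\zeta|^{M+1}$ decreases.
\item[(b)] The ratio $\|\mathbf v\|/|\zeta|^M$ decreases whenever it is at least $\frac12$.
\item[(c)] The ratio $|\xi|/|\zeta|^M$ increases whenever it is at least $1$.
\item[(d)] In the time $t=\ve\tau$, we have
$x_j'-x_jF_j(x)=O(|\zeta|^{M+2}\delta^{-2}\ve^{-1})=O(\delta^2|x|^\nu)$.
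\end{itemize}

\paragraph{Proof of Proposition~\ref{prop-real}. III. The choice of $\rho$.} We use a shooting argument. Let $\rho$ range over the interval $|\rho-1|\le2|\zeta^0|^M$. Since $u_a(0)=\rho^{a+1}H_a(\zeta^0)$, we have
\[
   \zeta(0)=\zeta^0+O(\theta),\qquad \xi(0)=\rho-1+O(\theta),\qquad
   \mathbf v(0)=O(\theta).
\]
The trajectory therefore starts in $\mathscr B$. By (d), $x$ is a $\delta$-orbit from $x^0$ while the trajectory is in $\mathscr B$, and so $|x|<B$. By (a) and (b), the trajectory can leave $\mathscr B$ only through $|\xi|=3|\zeta|^M$. By Step I, it cannot cease to exist while it is in $\mathscr B$.

Let $\mathscr I_\pm$ be the set of trial values for which $\pm\xi>|\zeta|^M$ at some time before the trajectory leaves $\mathscr B$. Both sets are relatively open, each contains an endpoint of the interval, and they are disjoint by (c). So some $\rho$ belongs to neither.

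For this $\rho$ the trajectory stays in $\mathscr B$ forever. Then $(\rho-z)P(z)=u_0=1+O(\delta)$ on $[0,\rho)$, which shows that $\rho$ is the radius of convergence. \qed

\paragraph{From the amplitudes to the coefficients.} Admissible sequences need not satisfy a DE, so we use a Tauberian argument in place of singularity analysis.

\begin{prop}\label{prop-coef}
In the setting of Proposition~\ref{prop-real}, with $\delta$ small enough, $\frac12\le p_n\rho^{n+1}\le\frac32$ for all $n$. If $x(t)\to0$, then $p_n\rho^{n+1}\to1$ and $(\rho-z)P(z)\to1$. Otherwise neither has a limit.
\end{prop}

\pf Put $\Delta_n:=p_n\rho^{n+1}-1$. With $y=1-e^{-\tau}$,
\[
   (1-y)\sum_n(1+\Delta_n)y^n=u_0(\tau)=1+O(\delta)\qquad(0\le y<1).
\]
We claim that $n^{-1}\sum_{j<n}\Delta_j\to0$ as $\delta\to0$, uniformly in $n$ and in the admissible sequence. It suffices to check this along sequences in which $n$ is fixed or tends to infinity. We use the continuity theorem for Laplace transforms \cite[XIII.1]{Fel}. For fixed $n$ it gives $\Delta_j\to0$ for each $j$. For $n\to\infty$, the positive measures with mass $(1+\Delta_j)/n$ at $j/n$ have Laplace transforms tending to $1/\lambda$, so their mass on $[0,1)$ tends to $1$. This proves the claim. The same argument gives Karamata's theorem: if $u_0\to c$, then $\sum_{j<n}(1+\Delta_j)\sim cn$.

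Put $\Lambda_n:=2\sum_j\mu_{n,j}\Delta_j$. By (\ref{split}) and summation by parts,
\[
   \Lambda_n=O\Bigl(n^{-1}\max_{n'\le n}\Bigl|\sum_{j<n'}\Delta_j\Bigr|\Bigr).
\]
So $|\Lambda_n|\le\frac18$ for small $\delta$, and $\Lambda_n\to0$ if $u_0\to1$.

For $n\le N$ we have $\Delta_n=O(\delta)$. If $n>N$ and $|\Delta_j|\le\frac12$ for all $j<n$, then (\ref{adm}) gives
\begin{align}\label{Delta}
   \Delta_n=\Lambda_n+\sum_j\mu_{n,j}\Delta_j\Delta_{n-1-j}+O(\theta n^{-1/2}).
\end{align}
By induction, $|\Delta_n|\le\frac12$ for all $n$.

Suppose that $x(t)\to0$. Then $u_0\to1$ by (\ref{track}). Since $\mu_{n,j}=O(1/n)$, (\ref{Delta}) gives $\limsup|\Delta_n|\le(\limsup|\Delta_n|)^2$. Hence $\Delta_n\to0$.

Conversely, suppose that either quantity has a limit $c$. Then $u_0\to c$, by Abel's theorem in the case of $p_n\rho^{n+1}$. Karamata's theorem and summation by parts give $u_a\to c$ for every $a$. By Step I above, $c=c^2$, so $c=1$. Thus $\mathbf u\to\mathbf 1$ and $\zeta\to0$. \qed

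\section{A Diophantine amplitude equation}\label{sec:dio}

\begin{prop}\label{prop-dio}
There are $m,F,\nu,B$ as above and a computable sequence of points $x^{(\ell)}$, whose coordinates are squares of positive rationals, such that the following holds for all small $\delta$ and all $\ell\ge1$. The point $x^{(\ell)}$ is confined, and a $\delta$-orbit from it defined on $[0,\infty)$ tends to $0$ if and only if $\ell\notin\mathscr S$.
\end{prop}

The errors allowed in (\ref{orbit}) shrink as $x$ approaches the origin. We therefore let the radius decay while the direction of $x$ searches, with ever greater precision, for a solution of a Diophantine equation. If a solution is found, a switch makes the radius grow again.

\paragraph{The Diophantine equation.} By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively enumerable set is Diophantine. After homogenizing, we get a homogeneous polynomial $\mathcal D$ with integer coefficients such that $\ell\in\mathscr S$ if and only if $\mathcal D(1,\ell,n_3,\dots,n_k)=0$ for some integers $n_3,\dots,n_k$. In that case we call $2\pi(1,\ell,n_3,\dots,n_k)$ a \emph{witness}.

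Let $\kappa$ be the total degree of
\[
   Q(X,a):=\mathcal D(X)^2+(X_1-6)^2+(X_2-aX_1)^2 .
\]
If $X\in2\pi\mathbb Z^k$ and $|a-\ell|\le\frac1{100}$, then
\begin{align}\label{gap}
   Q(X,a)<\tfrac1{10}\ \text{ if $X$ is a witness},\qquad
   Q(X,a)\ge1\ \text{ otherwise}.
\end{align}

\paragraph{The search.} Put $b:=2\kappa+5$. The state $\mathbf y$ has real components $\alpha,\beta$ and complex components $U_0,\dots,U_k,W_1,\dots,W_k$. Consider the equations
\begin{align}\label{search}
\begin{split}
   &\frac{\dd\alpha}{\dd T}=-\alpha^2,\qquad
   \frac{\dd\beta}{\dd T}=-\alpha\beta,\qquad
   \frac{\dd U_j}{\dd T}=i(bj+1)\alpha^{-bj}U_j,\\
   &\frac{\dd W_j}{\dd T}=iY_jW_j+\lambda(1-W_j).
\end{split}
\end{align}
Here
\[
   X_j:=\frac{\Re U_0\,\Re U_j}{\alpha}\quad(1\le j\le k),\qquad
   \lambda:=\frac{\alpha^b}{\alpha^{2b}+(\Re U_0)^2},
\]
and $Y_j$ is the derivative of $X_j$ along the first line of (\ref{search}). It is a polynomial divided by $\alpha^{bj+1}$.

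The intended behavior is $\alpha=1/T$, $\beta=\ell/T$ and $W_j=e^{iX_j}$, with $X$ running along a dense curve. The term with $\lambda$ resets $W_j$ to $1$ whenever $\Re U_0$ vanishes. Without it, an early error would shift the phase of $W_j$ forever.

Choose an odd integer $J>bk+b+2\kappa$, and multiply the right-hand sides of (\ref{search}) by
\[
   \Theta:=\alpha^J\bigl(\alpha^{2b}+(\Re U_0)^2\bigr).
\]
The result is a polynomial vector field $\mathcal A(\mathbf y)$ with rational coefficients. Since $J$ and $b$ are odd, $\mathcal A$ does not increase the modulus of any component whose modulus is at least $1$.

The test function is
\[
   f:=Q(X,\beta/\alpha)-\tfrac12+\alpha^{-2\kappa}\sum_j|W_j-1|^2 .
\]
Put $h:=c_0\alpha^{2\kappa}f$, which is a polynomial. The rational $c_0>0$ is chosen so that $|h|\le\frac14$ when all components of $\mathbf y$ have modulus at most $2$.

\paragraph{The switch and the radius.} We add two real variables $L$ and $R$ and consider, in a time $s$,
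\begin{align}\label{mach}
   \mathbf y'=\mathcal A(\mathbf y)-R\,\mathbf y,\qquad
   L'=(1-L)\bigl(L^2-h(\mathbf y)\bigr),\qquad
   (\log R)'=8L-7-R .
\end{align}
Let $T_0:=\ell+C_1$, where $C_1$ is a large integer. The initial state is
\begin{align}\label{init}
   \alpha=\frac1{T_0},\quad\beta=\frac\ell{T_0},\quad U_j=i,\quad W_j=1,
   \quad L=-1,\quad R=4^{-T_0}.
\end{align}
A \emph{perturbed solution} is a $C^1$ curve that satisfies each of the three equations (\ref{mach}) up to an error of at most $10^{-3}R$, and that satisfies (\ref{init}) up to errors $O(4^{-T_0})$ in $\mathbf y$, $L$ and $\log R$. Implied constants in this section do not depend on $\ell$ or $C_1$.

\begin{lmm}\label{lmm-mach}
If $C_1$ is large, every perturbed solution stays in the region $\Omega$ where $R<10$, $|L|<2$, and all components of $\mathbf y$ have modulus less than $2$. If it is defined for all $s\ge0$, then $R\to0$ when $\ell\notin\mathscr S$, and $\liminf R\ge\frac14$ when $\ell\in\mathscr S$.
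\end{lmm}

\paragraph{Proof of Lemma~\ref{lmm-mach}. I. Barriers.} In the closure of $\Omega$ the errors are at most $0.01$. When a component of $\mathbf y$ has modulus $2$, this modulus has derivative at most $-2R+10^{-3}R<0$. Also $L'<0$ at $L=2$, $L'>0$ at $L=-2$, and $R'<0$ at $R=10$. So the solution stays in $\Omega$.

Let $s_*\le\infty$ be the first time at which $L=\frac23$. For $\frac23\le L\le\frac{15}{16}$,
\[
   L'\ge\tfrac1{16}\bigl(\tfrac49-\tfrac14\bigr)-0.01>0 .
\]
So if $s_*<\infty$, then eventually $L\ge\frac{15}{16}$. From then on $(\log R)'\ge\frac12-2R$, whence $\liminf R\ge\frac14$.

Before $s_*$ we have $(\log R)'\le-1$, so that
\begin{align}\label{Rdecay}
   R=O(e^{-T_0-s}).
\end{align}
It remains to prove that $s_*<\infty$ exactly when $\ell\in\mathscr S$. From now on $s<s_*$.

\paragraph{Proof of Lemma~\ref{lmm-mach}. II. Accuracy of the search.} Put $T:=1/\alpha$. As long as $T_0-1\le T\le T_0+s+1$, (\ref{Rdecay}) gives $R=O(e^{-T})$, and hence $\dd T/\dd s=\Theta+O(T^2e^{-T})$. Since $T^{-J-2b}\le\Theta\le5T^{-J}$, we obtain
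\begin{align}\label{clock}
   \tfrac12T^{-J-2b}\le\frac{\dd T}{\dd s}\le10\,T^{-J}<1 .
\end{align}
So the bounds on $T$ persist, and we may take $T$ as the time variable. The right-hand sides of (\ref{search}) are polynomially bounded in $T$. Hence (\ref{search}) holds with errors $O(e^{-T/2})$. Integrating, we get
\[
   |\beta/\alpha-\ell|\le\tfrac1{100},\qquad
   U_j=z_j\exp(iT^{bj+1})+O(e^{-T/2}),
\]
where the $z_j$ are constants of modulus close to $1$.

We claim that
\begin{align}\label{calib}
   W_j=e^{iX_j}+O(T^{-\kappa-1}).
\end{align}
Indeed, $\psi:=W_je^{-iX_j}-1$ starts at $O(T_04^{-T_0})$ and satisfies
\[
   \frac{\dd\psi}{\dd T}=-\lambda\psi+\lambda(e^{-iX_j}-1)+O(Te^{-T/2}).
\]
The function $\Re U_0$ is $C^1$-close to a sinusoid of amplitude $1$ and period $2\pi$. Within distance $T^{-b}$ of each of its zeros, $\lambda$ has exact order $T^b$. So $\int\lambda\dd T\ge c_1>0$ over every interval of length $4$. On the other hand, by the weighted arithmetic--geometric mean inequality,
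\[
   \lambda|X_j|\le2T\lambda|\Re U_0|\le2T^{1-b/2}|\Re U_0|^{-1/2}.
\]
The last factor has bounded integral over intervals of length at most $4$. Therefore
\[
   |\psi(T+4)|\le e^{-c_1}|\psi(T)|+O(T^{1-b/2}),
\]
and at intermediate times the same bound holds without the factor $e^{-c_1}$. This gives $\psi=O(T^{1-b/2})$, which proves (\ref{calib}).

\paragraph{Proof of Lemma~\ref{lmm-mach}. III. The case $\ell\notin\mathscr S$.} Suppose that $f\le\frac14$ at some time. Then $Q\le\frac34$ and $|W_j-1|\le T^{-\kappa}$ for all $j$. By (\ref{calib}), $X$ is within $O(T^{-\kappa})$ of a point of $2\pi\mathbb Z^k$. Both $X$ and $\beta/\alpha$ are $O(T)$, so the gradient of $Q$ is $O(T^{\kappa-1})$. At that lattice point we thus have $Q\le\frac34+O(1/T)<1$. By (\ref{gap}) it is a witness, which is impossible.

So $f>\frac14$ throughout. At $L=0$ we then have
\[
   L'\le-\tfrac14c_0T^{-2\kappa}+O(e^{-T})<0 .
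\]
Hence $L$ stays negative, and $s_*=\infty$.

\paragraph{Proof of Lemma~\ref{lmm-mach}. IV. The case $\ell\in\mathscr S$.} Let $X^*$ be a witness, and suppose that $s_*=\infty$. Then $T\to\infty$ by (\ref{clock}). Start at a large $T$ with $\Re U_0\ge\frac12$. For $j=1,\dots,k$ in turn, increase $T$ by $O(T^{-bj})$ until $X_j=X_j^*$. This is possible because $U_j$ makes a full turn in that time while $\Re U_0\ge\frac14$, so $X_j$ takes every value in $[-T/8,T/8]$.

Since $\dd X_j/\dd T=O(T^{bj+1})$, each step changes the earlier coordinates by $O(T^{1-b})$. Consequently $X=X^*+O(T^{1-b})$ on a subsequent $T$-interval of length $T^{-bk-b}$. On this interval (\ref{gap}) and (\ref{calib}) give $f\le-\frac14$. As $L<\frac23$, we get $L'\ge c_2T^{-2\kappa}$ there, for some $c_2>0$.

By (\ref{clock}), $L$ therefore increases by at least a constant times $T^{J-bk-b-2\kappa}$. This tends to infinity, contradicting $|L|<2$. \qed

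\paragraph{Proof of Proposition~\ref{prop-dio}.} Let $y_1,\dots,y_{m-1}$ be the real coordinates of $(\mathbf y,L)$, and put
\[
   x_j:=R(3+y_j)\quad(j<m),\qquad x_m:=R .
\]
In $\Omega$ we have $R\le x_j\le5R$, so $|x|<B:=51m$. In these coordinates, the right-hand sides of (\ref{mach}) are polynomials in $x$ and $1/x_m$ with rational coefficients. Multiply them by $(x_1\cdots x_m)^{D_1}$, with $D_1$ large. They then take the form $x_jF_j(x)$ with $F$ polynomial.

Put $\nu:=mD_1+2$. Choose $x^{(\ell)}$ with square coordinates that approximate those of (\ref{init}) with relative error at most $4^{-T_0}$.

Take a $\delta$-orbit from $x^{(\ell)}$, and change time by $\dd s=(x_1\cdots x_m)^{D_1}\dd t$. While the orbit is in $\Omega$, the error in $\dd x/\dd s$ is $O(\delta R^2)$, so the errors in (\ref{mach}) are $O(\delta R)$. For small $\delta$ the orbit is thus a perturbed solution, and it never leaves $\Omega$. Since $\dd\log R/\dd s$ is bounded, $R$ stays positive and $s\to\infty$ as $t\to\infty$. Lemma~\ref{lmm-mach} completes the proof. \qed

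\section{Probability of equality of random trees and related recurrences}\label{sec:rt}

\subsection{One fixed recurrence}

To prove Theorem~\ref{thm-p}, apply Section~\ref{sec:amp} with $d=1$ and with the data of Proposition~\ref{prop-dio}. Fix one sufficiently small rational $\delta$. By Lemma~\ref{lmm-jet}, the rule $\mu$ is positive and rational. Neither $\mu$ nor $\mathbf H$ depends on $\ell$.

For $x^0=x^{(\ell)}$ the vector $\zeta^0$ is rational. So the initial values $p_a=H_a(\zeta^0)$ are positive rationals, computable from $\ell$. The solution of (\ref{pn}) is admissible, and Propositions~\ref{prop-real}--\ref{prop-dio} give the theorem. \qed

\subsection{Equality of $d$ random search trees}

We now prove Theorem~\ref{thm-q}.

\paragraph{The rule.} Proceed in the same way with the given $d\ge2$. Let $\sigma$ be the rule of order $S$ whose density is proportional to $w(g)$. Its entries are positive and algebraic, and (\ref{wmu}) holds with an algebraic $\gamma$.

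Let $(p_n^*)$ be the solution of (\ref{pn}) that is admissible for $x^{(\ell)}$, and put
\[
   a_n:=\gamma(n+1)^{d-1}2^{-n-1}.
\]
By Propositions~\ref{prop-real} and \ref{prop-coef}, there is an $n_1>N$, independent of $\ell$, such that for $n\ge n_1$ we have $3^{-n}<a_np_n^*<1$ and there are more than $3^n$ binary trees with $n$ nodes.

\paragraph{The table.} We specify the cutoff $n_0>2n_1$ below. For $n<n_1$, use a deterministic tree, so that $q_n=1$, and set $p_n:=p_n^*$. For all $n\ge n_1$ set $p_n:=q_n/a_n$.

Let $n_1\le n<n_0$. As a distribution on the trees with $n$ nodes moves from the uniform one to a point mass, the sum of the $d$-th powers of its masses takes every value in $[3^{-n},1]$. So there are rational distributions that make $p_n$ arbitrarily close to $p_n^*$. Choose them so close that (\ref{adm}) holds for $N<n<n_0$. All the numbers involved are algebraic, so such a table can be found by exhaustive search.

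\paragraph{Admissibility.} For $n\ge n_0$, (\ref{qn}) reads $p_n=\sum_j\tilde\mu_{n,j}p_jp_{n-1-j}$. When both $j$ and $n-1-j$ are at least $n_1$, (\ref{split}) and (\ref{wmu}) give
\[
   \tilde\mu_{n,j}=\gamma\,\sigma_{n,j}^d
   \left(\frac{(j+1)(n-j)}{n+1}\right)^{d-1}
   =\frac1n\,w_\mu\Bigl(\frac jn\Bigr)+O(n^{-2}).
\]
For the remaining $j$, the middle expression is multiplied by a bounded factor, so $\tilde\mu_{n,j}=O(n^{-d})$. For these $j$ we also have $\mu_{n,j}=O(n^{-2})$, because $w_\mu$ vanishes at $0$ and $1$.

Thus $|\tilde\mu_{n,j}-\mu_{n,j}|\le C_0n^{-2}$ for all $j$, with an integer $C_0$ independent of $\ell$ and $n_0$. Take $n_0\ge(C_0/\theta)^2$, which is computable from $\ell$. Then (\ref{adm}) holds for all $n>N$.

Propositions~\ref{prop-real}--\ref{prop-dio} now apply to $(p_n)$. Since $q_n=a_np_n$ for $n\ge n_1$, we obtain the stated dichotomy, with $\rho$ equal to twice the radius of convergence of $P$. Finally, the two-sided bound forces any law $q_n\sim Cn^\alpha\tilde\rho^{-n}$ to have $\tilde\rho=\rho$ and $\alpha=d-1$. So such a law holds exactly when $\ell\notin\mathscr S$. \qed

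\subsection{Arbitrary flows in the coefficients}

Let $\Psi$ be a continuous vector field on a compact domain $\mathscr K\subset(0,\infty)^m$ with smooth boundary, pointing strictly inwards on the boundary. After a translation, this covers every flow with such a trapping region, for example the Lorenz flow. Let $y^0$ be an interior point of $\mathscr K$, and let $\eta>0$.

\paragraph{The amplitudes.} Write $x_j=y_j^2$. Choose polynomials $F_j(x)$ with rational coefficients that are uniformly close to $2\Psi_j(y)/y_j$ on $\mathscr K$. Let $x^0$ correspond to a rational point close to $y^0$, and take $d=\nu=1$ and $B$ large.

If the approximations are good and $\delta$ is small, then every $\delta$-orbit from $x^0$ keeps $y$ in $\mathscr K$ and satisfies $|y'-\Psi(y)|\le\eta$. So Proposition~\ref{prop-real} applies to the solution of (\ref{pn}). It gives
\[
   |\zeta_j(\tau)|=\delta y_j(\ve\tau),\qquad
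   (\arg\zeta_j)'=\omega_j+O(\delta^M).
\]

\paragraph{Singularity analysis.} Now $\mathbf u$ solves (\ref{sys}) exactly and stays within $O(\delta)$ of an equilibrium. By Gronwall's inequality, for small $\delta$ it continues analytically to all complex $\tau$ within distance $10$ of $[0,\infty)$, and $\mathbf u=\mathbf 1+O(\delta)$ there. Hence $P$ is analytic in the disk $|z|<2\rho$ cut along $[\rho,2\rho)$.

Fix $n$. Let $c_j\ne0$ be the coefficient of $\zeta_j$ in $H$, put $b_j:=c_j\zeta_j(\log n)$, and let
\[
   \tilde{\mathbf u}(\tau):=\mathbf 1+\sum_j\left(
   b_j\mathbf E(i\omega_j)e^{i\omega_j(\tau-\log n)}
   +\bar b_j\mathbf E(-i\omega_j)e^{-i\omega_j(\tau-\log n)}\right).
\]
By (\ref{track}), $\zeta_j'=i\omega_j\zeta_j+O(\delta^2)$. So for real $\tau\ge0$,
\[
   \mathbf u-\tilde{\mathbf u}=O\bigl(\delta^2(1+|\tau-\log n|)\bigr).
\]
Since $\tilde{\mathbf u}$ solves (\ref{sys}) up to an error $O(\delta^2)$, Gronwall's inequality extends this bound to the complex region.

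We apply Cauchy's formula on the contour of \cite{FO}, which passes at distance $\rho/n$ from $\rho$. With $y=z/\rho$, the integral of $(1+|\log(n|1-y|)|)\,|1-y|^{-1}|y|^{-n-1}$ along this contour is $O(1)$. So the difference $u_0-\tilde u_0$ contributes $O(\delta^2)$ to $p_n\rho^{n+1}$, uniformly in $n$. Also $[y^n](1-y)^{-1-i\omega_j}=n^{i\omega_j}/\Gamma(1+i\omega_j)+O(1/n)$. Therefore
\[
   p_n\rho^{n+1}=1+2\sum_j\Re\frac{c_j\zeta_j(\log n)}{\Gamma(1+i\omega_j)}
   +O(\delta^2+\delta/n).
\]
Putting $A_j:=2\delta|c_j/\Gamma(1+i\omega_j)|$ and taking $\delta$ small, we have proved the following.

\begin{thm}\label{thm-flow}
For all $\Psi$, $y^0$ and $\eta$ as above, there is a recurrence (\ref{pn}), with a positive rational rule and positive rational initial values, such that for all large $n$,
\[
   \Bigl|p_n\rho^{n+1}-1-\sum_{1\le j\le m}A_j\,y_j(\ve\log n)\cos\vartheta_j(\log n)\Bigr|
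   \le\eta\min_jA_j .
\]
Here $A_j>0$ and $0<\ve<\eta$ are constants, and $|\vartheta_j'-\omega_j|\le\eta$ for distinct positive integers $\omega_j$. The curve $y:[0,\infty)\to\mathscr K$ satisfies $|y(0)-y^0|\le\eta$, and $|y'-\Psi(y)|\le\eta$ at all times.
\end{thm}

\section{Conclusions}

Positivity makes the asymptotics of algebraic combinatorial systems rigid and computable. It does not do so for a single quadratic DE. Any algorithmic theory of such recurrences, whether based on psi-series or not, must restrict the class of kernels or of initial values.

Our rules have very large order, which we have not tried to estimate, and the theorems say nothing about particular families such as median-of-$(2t+1)$ BSTs. Two questions remain. Does Theorem~\ref{thm-q} hold when the rule is the only input and the small subtrees are deterministic? And is the problem decidable for rules with no purely imaginary resonance?

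\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\subsection*{A1. An estimate for the Beta integral}

Uniformly for $\Re s\ge-\frac12$ and real $y$,
\begin{align}\label{A-beta}
   \int_0^1x^s(1-x)^{iy}\dd x=O\bigl((1+|y|)^{-1/2}\bigr).
\end{align}
The integral is bounded and analytic in $s$. By the Phragm\'en--Lindel\"of principle it suffices to take $s=-\frac12+it$. Put $v:=|t|+|y|-|t+y|\ge0$. By Stirling's formula, the squared modulus of the integral is
\[
   \left|\frac{\Gamma(\frac12+it)\Gamma(1+iy)}{\Gamma(\frac32+i(t+y))}\right|^2
   =O\left(\frac{(1+|y|)e^{-\pi v}}{(1+|t+y|)^2}\right).
\]
Since $1+|y|\le(1+|t+y|)(1+v)$, this is $O(1/(1+|y|))$.

\subsection*{A2. Proof of Proposition~\ref{prop-kernel}}

\paragraph{A positive trigonometric polynomial.} The numbers $t_n:=(1/3)_n/(2/3)_n$ begin with $1,\frac12,\frac25$. They form a decreasing convex sequence, because $t_n-t_{n+1}=t_n/(3n+2)$. Keep $t_n$ for $n\le M$, and for $n>M$ replace it by
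\[
   \max\{0,\ t_M-(n-M)(t_{M-1}-t_M)\}.
\]
The new sequence is convex and vanishes beyond some $M'\ge M$. As in P\'olya's criterion,
\[
   \sum_{n\in\mathbb Z}t_{|n|}e^{in\phi}
   =\sum_{n\ge1}(t_{n-1}-2t_n+t_{n+1})\Bigl|\sum_{0\le j<n}e^{ij\phi}\Bigr|^2
   \ge t_0-2t_1+t_2=\tfrac25 .
\]
Let $k,l$ now range over $\{-M',\dots,M'\}^m$, and put $\tilde r_k:=\prod_jt_{|k_j|}$. Then $\tilde r_k=r_k$ on $\{-M,\dots,M\}^m$. Moreover, $\tilde r_0=1$, $\tilde r_k=\frac12$ if $\pm k$ is a standard basis vector, and $0\le\tilde r_k\le\frac25$ otherwise.

\paragraph{A bounded kernel.} Take $\omega_j:=\Lambda(2M'+1)^j$, where $\Lambda$ is a large integer. The numbers $\omega\cdot k$ are then at least $\Lambda$ apart. Below, $o(1)$ refers to $\Lambda\to\infty$.

The integral $\int_0^1e_{kl}e_{k'l'}$ equals $1$ if $(k',l')=(-k,-l)$. Otherwise it is $o(1)$, by (\ref{A-beta}) and the substitution $x\mapsto1-x$. So the $e_{kl}$ are linearly independent, and there is a unique combination $K_*=\sum c_{kl}e_{kl}$ with
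\[
   \int_0^1K_*e_{kl}\dd x=\tilde r_k\tilde r_l\qquad\text{for all }k,l .
\]
Its coefficients are $c_{kl}=\tilde r_k\tilde r_l+o(1)$. By uniqueness, $K_*$ is real and symmetric. It is bounded, and $K_*\ge(2/5)^{2m}-o(1)>0$ on $(0,1)$. It satisfies (i).

\paragraph{The zeros.} By (\ref{A-beta}), uniformly for $\Re s\ge-\frac12$,
\[
   \varphi_{K_*}(s)=\sum_k\frac{\tilde r_k}{1+s+i\omega\cdot k}+o(1).
\]
Given $s$, choose $k$ to minimize $|\Im s+\omega\cdot k|$, and put $s':=s+i\omega\cdot k$. The other terms of the sum are $O(1/\Lambda)$. So we can fix $\Lambda$ such that
\begin{align}\label{A-model}
   \left|1-2\varphi_K(s)-\frac{s'+1-2\tilde r_k}{s'+1}\right|<\frac1{10}
   \qquad(\Re s\ge-\tfrac12)
\end{align}
for every $K$ with $\int_0^1|K-K_*|x^{-1/2}\dd x<\frac1{40}$.

For $\Re s\ge0$, the fraction in (\ref{A-model}) has modulus at least $\frac19$ outside the open disks of radius $\frac14$ about $1,\pm i\omega_1,\dots,\pm i\omega_m$. The same bound holds on the whole boundary of each disk. By Rouch\'e's theorem, $1-2\varphi_K$ has exactly one zero in each disk, counted with multiplicity, and no other zero in $\Re s\ge0$.

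If $K$ is also symmetric and satisfies (i), then $\varphi_K(1)=\varphi_K(\pm i\omega_j)=\frac12$. So (ii) holds for every such $K$.

\paragraph{A polynomial kernel.} Define $w_*>0$ on $(0,1)$ by $K_{w_*}=K_*$. It is continuous, symmetric and bounded below by a positive constant. The derivative at $0$ of $v\mapsto I(K_{w_*+v})$ is $v\mapsto I(\varpi v)$, where
\[
   \varpi:=d\,\bigl(x(1-x)K_*\bigr)^{(d-1)/d}
\]
is bounded and positive on $(0,1)$.

This derivative maps the symmetric polynomials onto $\mathscr M$. Otherwise, for some nonzero $a\in\mathscr M$, the real symmetric function $\varpi\sum a_{kl}e_{kl}$ would be orthogonal to all symmetric polynomials. It would then vanish, contradicting the independence of the $e_{kl}$. Fix a space $\mathscr P$ of symmetric polynomials that the derivative maps isomorphically onto $\mathscr M$.

Restrict $w_*$ to $[1/n,1-1/n]$, extend it continuously by constants to $[0,1]$, and approximate the result within $1/n$ by a symmetric polynomial $w_n$. Then $(x(1-x))^{(d-1)/d}w_n$ converges to $K_*^{1/d}$ pointwise and boundedly on $(0,1)$. So the polynomial maps $v\mapsto I(K_{w_n+v})$ on $\mathscr P$ converge coefficientwise to $v\mapsto I(K_{w_*+v})$.

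By the implicit function theorem, for large $n$ there are $v_n\in\mathscr P$ with $v_n\to0$ and $I(K_{w_n+v_n})=I(K_*)$, at which the derivative on $\mathscr P$ is invertible. Take $w^0:=w_n+v_n$ with $n$ large. It is positive on $[0,1]$ and satisfies (i). It satisfies (ii) by dominated convergence and the preceding paragraph.

By Bernstein's theorem, a polynomial that is positive on $[0,1]$ has positive Bernstein coefficients in every sufficiently large degree $S$. Taking $S$ also larger than the degrees occurring in $\mathscr P$ gives (iii). \qed

\end{document}
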